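# Isospin breaking and the scalar mesons in $\phi\to\pi^0\eta\gamma$ and $\phi\to\pi\pi\gamma$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how $a_0(980)$–$f_0(980)$ mixing affects the branching ratios of $\phi\to a_0\gamma$ and $\phi\to f_0\gamma$, for arbitrary line shapes and to all orders in the kaon mass difference. In the kaon loop mechanism we show that this isospin breaking, including the Coulomb force, cancels exactly in the ratio of the $\pi\pi$ and $\pi^0\eta$ mass spectra. For an arbitrary source of the kaon pair we derive the optimal bound on the change of this ratio. With the KLOE spectra and stated lower limits on the absorption into light mesons, the ratio without mixing exceeds 2.1 between 900 and 980 MeV. In the kaon loop mechanism the branching ratio of $\phi\to a_0\gamma$ without mixing lies between $5.6\times10^{-5}$ and $9.1\times10^{-5}$.

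## I. Introduction

It is still debated how much of the $f_0(980)$ and $a_0(980)$ is a kaon pair and how much is a compact quark state. Radiative $\phi$ decays were proposed as a probe of this question by Achasov and Ivanchenko [1] and by Close, Isgur and Kumano [2]. If both scalars are reached through a $K^+K^-$ loop, with equal masses and couplings, their two branching ratios are equal.

Experiment disagrees. Gokalp, Küçükarslan, Solmaz and Yilmaz [3] analyzed the $\pi^0\eta\gamma$ data with $\rho$ exchange, a chiral loop and an $a_0$ pole. They reported $BR(\phi\to a_0\gamma)=(1.1\pm0.2)\times10^{-4}$ and an $f_0/a_0$ ratio of $3.0\pm0.9$. KLOE obtained $6.1\pm0.6$ for the ratio from resonance fits [4,5], and later measured $BR(\phi\to\pi^0\eta\gamma)=(7.06\pm0.22)\times10^{-5}$ [6]. The most complete descriptions today are the dispersive analyses of Moussallam [7] and of Hoid, Danilkin and Vanderhaeghen [8]. All of these treat one isospin at a time.

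The two scalars mix, however, because the $K^+K^-$ and $K^0\bar K^0$ thresholds are 8 MeV apart [9]. Close and Kirk proposed that a mixing angle of $15^\circ$ turns a ratio of one into three [10]. Achasov and Kiselev objected that interference compensates most of the effect [11]. They noticed that the corrections to the two spectra have the same sign, and estimated a remainder below 10%. Their estimate assumes equal production amplitudes, masses 4 MeV apart and widths within 10 MeV of each other. Other calculations also found mixing small [12] or unnecessary [13], each for particular resonance amplitudes. We know of no exact statement, and of no bound valid for general line shapes and production amplitudes.

In this paper we obtain both. The compensation noticed in Ref. [11] becomes an exact cancellation once the kaon mass of the isospin limit is chosen properly. The underlying algebra is that of Dalitz and Tuan for $K^-p$ absorption [14]. When the kaon loop is not the only source, the cancellation is replaced by an optimal bound on an effective mixing angle. We apply these results to the KLOE spectra [5,6].

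## II. Formalism

Let $m$ be the invariant mass of the final meson pair. We write the inverse S-wave scattering matrix as

$$T^{-1}=N(m)-G(m).\tag{1}$$

Here $G$ is the diagonal matrix of two-meson loop functions, normalized so that the imaginary part of each entry is the momentum in that channel.

We assume that $N$ is real, symmetric and isospin conserving, and that the light channels $\pi\pi$ and $\pi^0\eta$ have definite isospin. Isospin is then broken only by the propagation of the kaons, as in Ref. [9]. We thereby omit effects without threshold enhancement, such as $\pi^0$–$\eta$ mixing (see Ref. [15]), and the imaginary part due to two-pion exchange. Otherwise $N(m)$ is arbitrary. It may contain any number of poles and any background, including the $\sigma$ meson.

The decay supplies a source $S=(S_0,S_1)$ to the $K\bar K$ states of isospin $I=0,1$. The amplitudes $\psi$ in the kaon channels ($K$) and $A$ in the light channels ($L$) obey $T^{-1}(\psi,A)=(S,0)$. With $C=N_{LL}-G_L$, elimination of $A$ gives

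$$A=\zeta\psi,\qquad (M-G_K)\,\psi=S,\tag{2}$$

where $\zeta=-C^{-1}N_{LK}$ and $M=N_{KK}-N_{KL}C^{-1}N_{LK}$. Isospin conservation makes $M=\mathrm{diag}(M_0,M_1)$.

Let $p$ be the diagonal matrix of light channel momenta. From $C^{-1}-C^{\dagger-1}=2i\,C^{\dagger-1}p\,C^{-1}$ we find

$$\gamma_I\equiv-\mathrm{Im}\,M_I=\sum_{X}p_X|\zeta_X|^2,\tag{3}$$

where $X$ runs over the open light channels of isospin $I$. The $\pi\pi$ and $\pi^0\eta$ spectra are therefore

$$\frac{dB_I}{dm}=|x_I|^2,\qquad x_I=\sqrt{W\gamma_I}\;\psi_I.\tag{4}$$

The factor $W(m)$ contains the photon phase space and is common to both channels.

For a single resonance $R$ decaying to $X$, the Flatté formula corresponds to

$$\gamma_I=p_X\,\frac{g_{RX}^2}{2g_{RK^+K^-}^2},\tag{5}$$

with $g_{f_0\pi\pi}^2=\frac32g_{f_0\pi^+\pi^-}^2$. A direct $\phi R\gamma$ vertex, as in Model I of Ref. [3], is then a contribution to $S_I$.

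In the isospin basis the charged and neutral pairs are $c=(1,1)/\sqrt2$ and $n=(1,-1)/\sqrt2$. Let $G_c$ and $G_n$ be their loop functions, and put $\Delta=2\delta=G_c-G_n$ and $\bar G=(G_c+G_n)/2$. The matrix $G_K=G_c\,cc^T+G_n\,nn^T$ can be written in two ways:

$$G_K=\bar G+\delta\begin{pmatrix}0&1\\1&0\end{pmatrix}=G_n+\Delta\,cc^T.\tag{6}$$

To evaluate $\Delta$ we define $\kappa_c^2=M_{K^+}^2-m^2/4$ and $\kappa_n^2=M_{K^0}^2-m^2/4$, with $\kappa=-ik$ above threshold. The Feynman parameter representation gives

$$\Delta=\frac1{2\pi}\int_{-m/2}^{m/2}dy\,\ln\frac{\kappa_n^2+y^2}{\kappa_c^2+y^2}=\kappa_n-\kappa_c-r.\tag{7}$$

Here $r>0$ is the part of the integral from $|y|>m/2$, about 2.5 MeV near the thresholds. Below $2M_{K^+}$ we thus have $0<\Delta<\kappa_n-\kappa_c$, and this upper limit increases with $m$. Around the thresholds $|\Delta|^2\le M_{K^0}^2-M_{K^+}^2+r^2$, so that $|\Delta|<63$ MeV.

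Dropping the off-diagonal term in Eq. (6) at fixed $S$ gives the unmixed amplitudes

$$\bar\psi_I=\bar t_IS_I,\qquad \bar t_I=(M_I-\bar G)^{-1}.\tag{8}$$

These are what a fit with separate $a_0$ and $f_0$ propagators describes. We denote their rates by $\bar B_I$ and identify $\bar B_1$ with $BR(\phi\to a_0\gamma)$. We now relate these rates to the observed ones in two cases.

**Case I: arbitrary source.** Let $S_0$ and $S_1$ be any complex functions of $m$. This allows direct emission, contact terms and different form factors for the two scalars.

With $J=1-I$, Eq. (2) reads $(M_I-\bar G)\psi_I=S_I+\delta\psi_J$. Hence, exactly,

$$\bar x_I=x_I-\delta\,\bar t_I\sqrt{\gamma_I/\gamma_J}\;x_J.\tag{9}$$

The right side contains the full amplitude $x_J$, whose modulus is measured, so no expansion in $\delta$ is needed. Since $\mathrm{Im}\,\bar G\ge0$, we have $|\bar t_I|\le1/\gamma_I$. It follows that

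$$|\bar x_I-x_I|\le\epsilon\,|x_J|,\qquad \epsilon=\frac{|\Delta|}{2\sqrt{\gamma_0\gamma_1}}.\tag{10}$$

Now take any mass interval, and let $\epsilon$ denote an upper limit on this quantity in the interval. The triangle inequality for $L^2$ norms gives

$$\Bigl|\sqrt{\bar B_I}-\sqrt{B_I}\Bigr|\le\epsilon\sqrt{B_J}.\tag{11}$$

This applies to binned data with no assumption about structure inside a bin.

We define angles by $\tan^2\theta=B_0/B_1$, $\tan^2\bar\theta=\bar B_0/\bar B_1$ and $\tan\vartheta=\epsilon$. For $\theta\ge\vartheta$, Eq. (11) gives

$$\tan\bar\theta\ge\frac{\tan\theta-\epsilon}{1+\epsilon\tan\theta}=\tan(\theta-\vartheta).$$

For $\theta<\vartheta$ the inequality $\bar\theta\ge\theta-\vartheta$ is trivial. Exchanging the two isospins gives the opposite bound, and we obtain

$$\boxed{\;|\bar\theta-\theta|\le\vartheta=\arctan\frac{|\Delta|}{2\sqrt{\gamma_0\gamma_1}}\;}\tag{12}$$

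At any mass below $2M_{K^+}$, with $\vartheta\le\theta\le90^\circ-\vartheta$, this bound cannot be improved. To see this, choose $\mathrm{Re}\,M_I=\bar G$, so that $\bar t_I=i/\gamma_I$. Take $(x_0,x_1)=(\sin\theta,\mp i\cos\theta)$ and define $S$ by Eq. (2). Equation (9) then gives

$$|\bar x_0|=\sin\theta\mp\epsilon\cos\theta,\qquad|\bar x_1|=\cos\theta\pm\epsilon\sin\theta.$$

Thus $\bar\theta=\theta\mp\vartheta$, and both ends are attained. In particular, no useful bound is possible for a general source without a lower limit on $\gamma_0\gamma_1$.

**Case II: kaon loop.** Now let the photon be emitted by the charged kaons only, as in Model II of Ref. [3]. The source is then $S=\Lambda(m)\,c$.

For point-like vertices $\Lambda$ is proportional to $g_{\phi KK}I(a,b)$, where $I(a,b)$ is the usual loop function [2,3]. We leave $\Lambda$ arbitrary, so that it may include a common form factor. We also leave $\Delta$ arbitrary. This includes the Coulomb force, which for short-range strong interactions replaces the free $K^+K^-$ propagator by the Coulomb one [16] and so changes only $\Lambda$ and $G_c$.

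We introduce

$$t_I=(M_I-G_n)^{-1},\tag{13}$$

the $K\bar K$ amplitudes of the isospin symmetric theory in which both kaons have the **neutral** mass. With the second form in Eq. (6) and $t=\mathrm{diag}(t_0,t_1)$, Eq. (2) becomes

$$t^{-1}\psi=(\Lambda+\Delta\,c^T\psi)\,c.$$

The source and the isospin breaking term point in the same direction $c$, so $\psi$ is proportional to $tc$. Solving for $c^T\psi$ we obtain

$$\psi_I=\frac{\Lambda}{\sqrt2}\;\frac{t_I}{1-\delta\,(t_0+t_1)}.\tag{14}$$

The denominator does not depend on $I$. Therefore

$$\boxed{\;\mathcal R(m)\equiv\frac{dB_0/dm}{dB_1/dm}=\frac{\gamma_0|t_0|^2}{\gamma_1|t_1|^2}\;}\tag{15}$$

Below $2M_{K^0}$ the function $G_n$ is real, and the right side equals $\mathrm{Im}\,t_0/\mathrm{Im}\,t_1$.

The measured ratio of spectra is thus exactly that of an isospin symmetric theory. The mixing, the charged kaon threshold, the Coulomb force, the loop function and the form factor have all cancelled. No condition on masses, widths or couplings was used. The choice of $G_n$ matters, since with $\bar G$ in its place the cancellation is only partial.

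The absolute rate is not protected in this way. Since $\bar G=G_n+\delta$, we have $\bar t_1=t_1/(1-\delta t_1)$. Equations (8) and (14) then give

$$\frac{\bar\psi_1}{\psi_1}=1-\frac{\delta t_0}{1-\delta t_1}=1-\delta t_0-\delta^2t_0\bar t_1.\tag{16}$$

Below $2M_{K^+}$, $\delta$ is real and $\mathrm{Im}(1/t_0)=-\gamma_0$. The quantity $1-\delta t_0$ therefore lies on the circle with centre $1-i\delta/2\gamma_0$ and radius $|\delta|/2\gamma_0$. Its modulus lies between $e^{-u}$ and $e^{u}$, where $\sinh u=|\delta|/2\gamma_0$. The last term of Eq. (16) has modulus at most $\epsilon^2$. Hence

$$e^{-u}-\epsilon^2\le\left(\frac{d\bar B_1/dm}{dB_1/dm}\right)^{1/2}\le e^{u}+\epsilon^2.\tag{17}$$

## III. Results and Discussion

We take $B_0$ as three times the $\pi^0\pi^0\gamma$ rate in Table 4 of Ref. [5], and $B_1$ from Table 5 of Ref. [6]. The second spectrum is summed into the 20 MeV bins of the first, with boundary bins divided in proportion to their overlap. Errors of combined bins are added linearly, and the 3% scale error of Ref. [6] is added in quadrature. No fit is involved.

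The bounds, unlike Eq. (15), need lower limits on $\gamma_I$. We assume

$$\gamma_0\ge50\ \mathrm{MeV},\qquad\gamma_1\ge p_{\pi\eta}/2.\tag{18}$$

This implies $\sqrt{\gamma_0\gamma_1}\ge80$ MeV for $m\ge900$ MeV.

For comparison, the KLOE fits give $g^2_{f_0K^+K^-}/g^2_{f_0\pi^+\pi^-}=3.2$–$4.0$ [5] and $g^2_{a_0K^+K^-}/g^2_{a_0\pi\eta}=0.58$–$0.67$ [6]. By Eq. (5) these correspond to $\sqrt{\gamma_0\gamma_1}\gtrsim125$ MeV in the same region. We take $\Delta$ from Eq. (7). The margin in Eq. (18) is meant to absorb the Coulomb part of $\Delta$, which is of order $\alpha M_K$ times a logarithm outside the narrow kaonium region.

**Table I.** Measured rates and the largest angle allowed by Eq. (12). A ratio of one corresponds to $45^\circ$.

| $m$ (MeV) | $10^6B_0$ | $10^6B_1$ | $B_0/B_1$ | $\theta-45^\circ$ | limit on $\lvert\Delta\rvert$ (MeV) | $\vartheta$ |
|---|---|---|---|---|---|---|
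| 900–920 | $26.8\pm2.3$ | $6.81\pm0.41$ | $3.9\pm0.4$ | $18.2^\circ$ | 10.6 | $3.8^\circ$ |
| 920–940 | $32.2\pm2.6$ | $8.28\pm0.49$ | $3.9\pm0.4$ | $18.1^\circ$ | 12.4 | $4.4^\circ$ |
| 940–960 | $28.3\pm2.6$ | $10.16\pm0.56$ | $2.8\pm0.3$ | $14.1^\circ$ | 15.8 | $5.6^\circ$ |
| 960–980 | $38.8\pm3.2$ | $10.53\pm0.60$ | $3.7\pm0.4$ | $17.5^\circ$ | 26.6 | $9.4^\circ$ |
| 980–1000 | $13.2\pm1.5$ | $5.58\pm0.54$ | $2.4\pm0.4$ | $12.0^\circ$ | 63 | $21.5^\circ$ |

In Case I, the allowed angle falls well short of $\theta-45^\circ$ in each of the four bins below 980 MeV. The measured ratio in this window is $3.5\pm0.4$. Applying Eq. (11) bin by bin to the central values gives

$$112\le10^6\bar B_0\le141,\qquad23\le10^6\bar B_1\le52,$$

and therefore

$$2.1<\bar B_0/\bar B_1<6.2\qquad(900<m<980\ \mathrm{MeV}).\tag{19}$$

The experimental uncertainty of the lower limit is about 10%. Including the threshold bin, where the bound is weakest, lowers this limit to 1.8.

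The conclusion is not sensitive to Eq. (18). By Eq. (11), a ratio of one requires

$$\sum_{\rm bins}(1-\epsilon^2)(B_0-B_1)\le4\sum_{\rm bins}\epsilon\sqrt{B_0B_1}.$$

For a constant $\sqrt{\gamma_0\gamma_1}$ and the window of Eq. (19), this needs $\sqrt{\gamma_0\gamma_1}<29$ MeV, less than a quarter of the fitted value. The explanation of Ref. [10] therefore fails for every source and line shape satisfying Eq. (18).

In Case II no limit on $\gamma_I$ is needed. By Eq. (15), the fourth column of Table I gives bin averages of the isospin symmetric ratio itself. The spectra of the symmetric theory differ from the measured ones by one common positive factor. Their integrated ratio is therefore a weighted average of $\mathcal R(m)$. If $\mathcal R$ varies little within a bin, this average lies between about 2.4 and 3.9 for any window in the table.

We next bound the branching ratio of $\phi\to a_0\gamma$ in Case II, in three mass ranges.

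- From 688 to 900 MeV, $B_1=29.3\times10^{-6}$. Here $\Delta\le9.4$ MeV, and Eq. (18) gives $\sinh u\le0.047$ and $\epsilon^2<0.01$. Equation (17) gives $26.1\le10^6\bar B_1\le32.8$.
- From 900 to 980 MeV, Eq. (17) applied to each bin gives $29.3\le10^6\bar B_1\le43.7$.
- From 980 to 1000 MeV, Eq. (11) gives $0.8\le10^6\bar B_1\le14.4$.

Over the measured range, and apart from experimental errors, the sum is

$$5.6\times10^{-5}\le BR(\phi\to a_0\gamma)\le9.1\times10^{-5}.\tag{20}$$

This interval is a worst case over all line shapes, and it is wider than the error of Ref. [6]. It does not sharpen that measurement. It bounds the effect of the $f_0$ on the extracted $a_0$ rate, which the quoted error does not include. Equation (16) gives the exact correction once definite amplitudes are chosen.

The central value of Ref. [3] lies above this interval. We also could not reproduce it from the width formula given there. With the inputs of that paper, $M_{a_0}=991$ MeV, $|g_{a_0K^+K^-}|=1.5$ GeV and $g_{\phi KK}=4.59$, we find $(a-b)I(a,b)=-0.028+0.151i$. The width is then 0.05 keV rather than 0.51 keV. The same formula gives 0.17 keV at 980 MeV. This sensitivity to the nominal mass is our reason for defining the rates through the spectra.

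We have not subtracted the $\rho\pi$ background, which KLOE finds to be small in both channels [5,6]. Its rescattering through the kaon channels shifts $S$ and is covered by Case I. The remainder, together with any other direct production of light mesons, is an additive amplitude. If its share of a bin is $f$, it changes the rate in that bin by a factor between $(1-\sqrt f)^2$ and $(1+\sqrt f)^2$. For example, $f=1\%$ in every bin of both spectra, with the least favourable phases, lowers the limit in Eq. (19) to about 1.5. Equations (19) and (20) are stated for $f=0$.

Finally, Eq. (15) can be tested. Provided $M_I$ is regular there, the right side has no singularity at $2M_{K^+}$, although each spectrum has a cusp at that point. For a general source $S=\Lambda c+d\,n$, the steps leading to Eq. (14) multiply $\mathcal R$ by

$$\left|\frac{\lambda+d}{\lambda-d}\right|^2,\qquad\lambda=\Lambda+\Delta\,c^T\psi,$$

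and $\lambda$ is singular at the charged threshold. A cusp in the ratio at 987.4 MeV would therefore signal a source other than the charged kaon loop, whatever the line shapes of the scalars. The present 20 MeV bins cannot resolve such a cusp. A finer measurement of both spectra could help to separate the loop and direct mechanisms, both of which fit the $\pi^0\eta$ spectrum alone [6].
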